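\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\dimP}{\dim_{\mathrm{P}}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm{B}}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Scrambled sets, discreteness, and dimension]
  {Scrambled Cantor sets, $\sigma$-discreteness, and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a continuous self-map of a complete metric space has a
  scrambled Cantor set exactly when it has a scrambled set that is not
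  $\sigma$-discrete. In the separable case, we also show that no packing
  dimension is lost in passing from arbitrary scrambled sets to countable
  unions of Cantor sets. Two examples show that mere uncountability is not
  enough without separability, answering a question of Akin, and that
  distributional chaos need not be witnessed by a Cantor set.
\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{dynamical system} $(X,f)$, we mean a metric space $X$ together
with a continuous map $f \colon X \to X$. We call the system \emph{complete}
if $X$ is complete, and \emph{Polish} if $X$ is also separable. A pair
$(x,y) \in X \times X$ is \emph{scrambled} if
\[
  \liminf_{n \to \infty} d_X(f^n(x), f^n(y)) = 0
  < \limsup_{n \to \infty} d_X(f^n(x), f^n(y)).
\]
It is \emph{distributionally scrambled along} a strictly increasing sequence
$q \in \N^\N$ if it satisfies the stronger requirement that
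\begin{itemize}
  \item $\{ j \in \N \mid d_X(f^{q(j)}(x), f^{q(j)}(y)) < \epsilon \}$ has
    upper density one for every $\epsilon > 0$, and
  \item $\{ j \in \N \mid d_X(f^{q(j)}(x), f^{q(j)}(y)) > \epsilon \}$ has
    upper density one for some $\epsilon > 0$.
\end{itemize}
When $q$ is the identity, the pair is simply called \emph{distributionally
scrambled}. A subset of $X$ has one of these properties if all pairs of its
distinct points do (along a common sequence, where relevant). After
\cite{LY}, systems with uncountable scrambled sets are called
\emph{Li--Yorke chaotic}. A \emph{Cantor set} is a set homeomorphic to
$2^\N$, and a \emph{Mycielski set} is a countable union of Cantor sets.

Answering a question of Blanchard, Huang, and Snoha \cite{BHS}, Geschke,
Greb\'ik, and Miller proved that every Li--Yorke chaotic Polish system has a
scrambled Cantor set \cite[Theorem 1]{GGM}. They left open Akin's problem of
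whether the same is true on complete perfect metric spaces (see
\cite[\S6]{Akin} and the formulation in \cite[\S4]{GGM}), but observed that
if such a space has density $\kappa$, then a scrambled set of cardinality
greater than $\kappa$ is sufficient.

A subset of a metric space is \emph{$\sigma$-discrete} if it is a countable
union of discrete subspaces. Our first result replaces these sufficient
conditions with an exact one:

\begin{introtheorem} \label{intro:discrete}
  Suppose that $(X,f)$ is a complete dynamical system. Then the following
  are equivalent:
  \begin{enumerate}
    \item Some scrambled set is not $\sigma$-discrete.
    \item Some Cantor set is scrambled.
    \item Some Cantor set is distributionally scrambled along a sequence.
  \end{enumerate}
\end{introtheorem}

In a metric space of infinite density $\kappa$, every $\sigma$-discrete set
has cardinality at most $\kappa$, so Theorem \ref{intro:discrete} contains
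both of the above results. It is a dynamical counterpart of the
non-separable perfect set theorems of Stone \cite{Stone63} and El'kin
\cite{Elkin}. For compact systems, distributional chaos along a sequence was
previously obtained when the upper limits in the definition of a scrambled
set are bounded below by a positive constant \cite{LT}, or by a continuous
function that is positive off the diagonal \cite[\S4]{LO}.

Our second result strengthens \cite[Theorem 1]{GGM} even for compact
systems, by controlling the location and size of the Cantor sets. We write
$\dimP$ for packing dimension, and stress that no definability assumption is
placed on $Y$.

\begin{introtheorem} \label{intro:dimension}
  Suppose that $(X,f)$ is a Polish dynamical system and $Y \subseteq X$ is
  an uncountable scrambled set. Then there is a Mycielski set $M \subseteq
  \overline{Y}$, distributionally scrambled along a sequence, such that the
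  following hold for all open sets $U \subseteq X$:
  \begin{enumerate}
    \item If $Y \cap U$ is uncountable, then $M \cap U$ contains a Cantor
      set.
    \item $\dimP(M \cap U) \ge \dimP(Y \cap U)$.
  \end{enumerate}
\end{introtheorem}

In particular, the packing dimensions of scrambled sets and of scrambled
Cantor sets have the same supremum, and a scrambled set that is uncountable
in every non-empty open set yields a dense scrambled Mycielski set.

The answer to Akin's problem itself is negative, and the cardinal bound of
\cite[\S4]{GGM} is optimal for every $\kappa$:

\begin{introtheorem} \label{intro:akin}
  Suppose that $\kappa$ is an infinite cardinal. Then there is a
  homeomorphism of a complete perfect metric space of density $\kappa$ that
  has a scrambled set with $\kappa$ points in every non-empty open set, but
  no scrambled Cantor set.
\end{introtheorem}

Miller recently proved that the analog of \cite[Theorem 1]{GGM} for
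$n$-tuples fails for all $n \ge 3$, in both its ordinary and distributional
forms \cite[Theorem 1]{Miller}. His systems have distributionally scrambled
Cantor sets, so they do not decide the distributional form for pairs. We
show that it fails as well. Thus the sequence in Theorems
\ref{intro:discrete} and \ref{intro:dimension} cannot be prescribed, even if
the original set is distributionally scrambled along it:

\begin{introtheorem} \label{intro:distributional}
  There is a subshift of $2^\N$ that has an uncountable distributionally
  scrambled set, but no distributionally scrambled Cantor set.
\end{introtheorem}

The argument of \cite{GGM} treats asymptoticity as a definable equivalence
relation, and rests on a variant of the $\mathbb{G}_0$ dichotomy. We instead
exploit the metric that the upper limit induces on a scrambled set. In
\S\ref{kernels}, we prove a Cantor--Bendixson theorem for a topology derived
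from such a metric. In \S\ref{cantor}, we apply it to construct Cantor sets
that are large with respect to prescribed open hypergraphs. In
\S\ref{chaos}, we deduce Theorems \ref{intro:discrete} and
\ref{intro:dimension}. In \S\ref{examples}, we prove Theorems
\ref{intro:akin} and \ref{intro:distributional}. We close in
\S\ref{generalizations} with some extensions, and with an example showing
that Theorem \ref{intro:discrete} has no analog for arbitrary Borel
equivalence relations. We work in $\mathsf{ZFC}$ throughout.

\section{Kernels for local ideals} \label{kernels}

We first record a device from Stone's proof that metric spaces are
paracompact \cite{Stone48}:

\begin{proposition} \label{kernels:labels}
  Suppose that $\rho$ is a metric on a set $Y$. Then there are functions
  $c_m \colon Y \to Y$ and $e_m \colon Y \to \N$, for $m \in \N$, such that
  the following hold for all $x, y \in Y$:
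  \begin{enumerate}
    \item If $x \neq y$, then $c_m(x) \neq c_m(y)$ for some $m \in \N$.
    \item If $c_m(x) \neq c_m(y)$, then $\rho(x,y) > 2^{-\max(e_m(x),
      e_m(y))}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Well-order $Y$, let $c_m(y)$ be the least $z \in Y$ with $\rho(y,z) <
  2^{-m}$, and choose $e_m(y)$ so that $\rho(y, c_m(y)) + 2^{-e_m(y)} <
  2^{-m}$. If $c_m(x) = c_m(y)$, then $\rho(x,y) < 2^{1-m}$, which gives
  (1). If $c_m(x)$ precedes $c_m(y)$, then $\rho(y, c_m(x)) \ge 2^{-m}$, so
  $\rho(x,y) \ge 2^{-m} - \rho(x, c_m(x)) > 2^{-e_m(x)}$, which gives (2).
\end{proof}

The next fact is a standard qualitative form of Bollob\'as's theorem on
pairs of sets \cite{Bollobas}:

\begin{proposition} \label{kernels:finite}
  Suppose that $n \in \N$ and $\calF$ is a family of finite sets. Then there
  is a finite family $\calF' \subseteq \calF$ such that every set of
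  cardinality at most $n$ that is disjoint from a set in $\calF$ is disjoint
  from a set in $\calF'$.
\end{proposition}

\begin{proof}
  We proceed by induction on $n$. We can assume that there exists $F_0 \in
  \calF$. If $n = 0$, then $\{F_0\}$ works. Otherwise, for each $z \in F_0$,
  let $\calF_z$ be the result of applying the induction hypothesis to $n-1$
  and $\{ F \in \calF \mid z \notin F \}$, and set $\calF' = \{F_0\} \cup
  \bigcup_{z \in F_0} \calF_z$. Suppose that $|S| \le n$ and $S$ is disjoint
  from $F \in \calF$, but there exists $z \in S \cap F_0$. Then $z \notin
  F$, so $S \setminus \{z\}$ is disjoint from a set in $\calF_z$. That set
  omits $z$, and is therefore disjoint from $S$.
\end{proof}

We call a $\sigma$-ideal $\calI$ of subsets of a metric space $X$
\emph{local} if it contains every set $A \subseteq X$ each of whose points
has an open neighborhood $U$ with $A \cap U \in \calI$. Recall that every
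metric space has a base $\bigcup_{j \in \N} \calU_j$ in which each $\calU_j$
consists of pairwise disjoint open sets (see, for example, \cite[Theorem
4.4.3]{Engelking}).

\begin{theorem} \label{kernels:main}
  Suppose that $X$ is a metric space, $Y \subseteq X$, $\calW$ is a
  countable family of subsets of $Y$, and $c_m \colon Y \to Y$ for all $m
  \in \N$. Let $\tau$ be the topology on $Y$ generated by the relatively
  open sets, the sets in $\calW$, and the sets $\{ y \in Y \mid c_m(y) \neq
  z \}$ for $m \in \N$ and $z \in Y$. If $\calI$ is a local $\sigma$-ideal
  on $X$ and $A \subseteq Y$ is not in $\calI$, then there is a non-empty
  set $Z \subseteq A$ none of whose non-empty relatively $\tau$-open subsets
  is in $\calI$.
\end{theorem}

\begin{proof}
  Let $B$ be the set of points of $A$ that have a $\tau$-open neighborhood
  $V$ with $A \cap V \in \calI$. It is enough to show that $B \in \calI$.
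  Indeed, the set $Z = A \setminus B$ is then non-empty, and if a
  $\tau$-open set $V$ meets $Z$, then $A \cap V \notin \calI$, so $Z \cap V
  \notin \calI$.

  Fix a base $\bigcup_{j \in \N} \calU_j$ for $X$ as above. We can assume
  that $\calW$ contains $Y$ and is closed under finite intersections. For
  each finite set $F \subseteq \N \times Y$, put
  \[
    V(F) = \{ y \in Y \mid \forall m \in \N \ (m, c_m(y)) \notin F \}.
  \]
  For each $y \in B$, choose $j_y, n_y \in \N$, $U_y \in \calU_{j_y}$, $W_y
  \in \calW$, and a finite set $F_y \subseteq \{0, \dots, n_y - 1\} \times
  Y$ such that
  \[
    y \in A \cap U_y \cap W_y \cap V(F_y) \in \calI.
  \]
  There are only countably many possible triples $(j_y, n_y, W_y)$, so we
  need only show that the set $B'$ of points of $B$ with a given triple $(j,
  n, W)$ is in $\calI$. By locality, it suffices to check that $B' \cap U
  \in \calI$ for each $U \in \calU_j$.

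  As the sets in $\calU_j$ are pairwise disjoint, $U_y = U$ for all $y \in
  B' \cap U$. Let $\calF'$ be the result of applying Proposition
  \ref{kernels:finite} to $n$ and $\{ F_y \mid y \in B' \cap U \}$. If $y
  \in B' \cap U$, then $\{ (m, c_m(y)) \mid m < n \}$ is disjoint from
  $F_y$, hence from some $F \in \calF'$, in which case $y \in V(F)$. So $B'
  \cap U$ is covered by the finitely many sets $A \cap U \cap W \cap V(F)$
  with $F \in \calF'$, each of which is in $\calI$.
\end{proof}

\section{Cantor sets for open hypergraphs} \label{cantor}

A \emph{hypergraph} on a metric space $X$ is a set $H$ of injective finite
sequences of points of $X$, each of length at least two. It is \emph{open}
if $H \cap X^\ell$ is open for all $\ell$. A set $A \subseteq X$ is
\emph{$H$-independent} if no sequence in $H$ has all of its entries in $A$,
and \emph{locally $H$-independent} if each of its points has an open
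neighborhood $U$ for which $A \cap U$ is $H$-independent. Given a sequence
$\bfH = (H_k)_{k \in \N}$ of hypergraphs, let $\calI(\bfH)$ be the
$\sigma$-ideal generated by the sets that are locally $H_k$-independent for
at least one $k$. It contains all countable sets. This way of measuring size
is modeled on the open graph dichotomy and its relatives (see \cite{Feng}
and \cite{CMS}).

\begin{proposition} \label{cantor:local}
  Suppose that $\bfH = (H_k)_{k \in \N}$ is a sequence of hypergraphs on a
  metric space. Then $\calI(\bfH)$ is local.
\end{proposition}

\begin{proof}
  Suppose that every point of $A$ has an open neighborhood whose
  intersection with $A$ is in $\calI(\bfH)$. Then there are families
  $\calU_j$ of pairwise disjoint open sets such that $\bigcup_{j \in \N}
  \calU_j$ covers $A$ and consists of sets $U$ with $A \cap U \in
  \calI(\bfH)$. For each such $U$, write $A \cap U = \bigcup_{k, l \in \N}
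  A_{U,k,l}$, where $A_{U,k,l}$ is locally $H_k$-independent. By
  disjointness, $\bigcup_{U \in \calU_j} A_{U,k,l}$ is locally
  $H_k$-independent for all $j, k, l \in \N$, and these sets cover $A$.
\end{proof}

A metric space $X$ is \emph{absolutely Souslin} if it is the projection of a
closed subset of $\widehat{X} \times \N^\N$, where $\widehat{X}$ is the
completion of $X$. All complete metric spaces have this property. So do all
\emph{analytic} metric spaces, that is, continuous images of Polish spaces
(see, for example, \cite[\S14.A]{Kechris}).

Given a sequence $\bfd = (d_n)_{n \in \N}$ of pseudometrics on $X$, we
obtain the notions of a \emph{$\bfd$-scrambled} set, and of a set that is
\emph{distributionally $\bfd$-scrambled along} a sequence, by substituting
$d_n(x,y)$ for $d_X(f^n(x), f^n(y))$ in the earlier definitions. The
following is our main technical result. Its proof is a fusion in the style
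of Mycielski \cite{Mycielski}, in which Theorem \ref{kernels:main} is used
to preserve lower bounds on separation. The idea of assembling the sequence
from the times at which countably many pairs approach and separate is as in
\cite{LT} and \cite{LO}.

\begin{theorem} \label{cantor:main}
  Suppose that $X$ is an absolutely Souslin metric space, $\bfd$ is a
  sequence of continuous pseudometrics on $X$, and $Y \subseteq X$ is
  $\bfd$-scrambled. For each $i \in \N$, suppose that $\bfH^i = (H^i_k)_{k
  \in \N}$ is a sequence of open hypergraphs on $X$ and $Y_i \subseteq Y$ is
  not in $\calI(\bfH^i)$. Then there are Cantor sets $C_i \subseteq
  \overline{Y_i}$ such that:
  \begin{enumerate}
    \item For all $i, k \in \N$, no non-empty relatively open subset of
      $C_i$ is $H^i_k$-independent.
    \item The set $\bigcup_{i \in \N} C_i$ is distributionally
      $\bfd$-scrambled along a sequence.
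  \end{enumerate}
\end{theorem}

\begin{proof}
  As $Y$ is $\bfd$-scrambled, the formula
  \[
    \rho(x,y) = \min \Bigl( 1, \limsup_{n \to \infty} d_n(x,y) \Bigr)
  \]
  defines a metric on $Y$. Let $c_m$ and $e_m$ be the functions provided by
  Proposition \ref{kernels:labels}. Fix a closed set $P \subseteq
  \widehat{X} \times \N^\N$ whose projection is $X$, as well as functions
  $w_m \colon Y \to \N$ such that $(y, (w_m(y))_{m \in \N}) \in P$ for all
  $y \in Y$. Let $\calW$ consist of the fibers of the functions $e_m$ and
  $w_m$, and let $\tau$ be the corresponding topology from Theorem
  \ref{kernels:main}. That theorem and Proposition \ref{cantor:local} yield
  non-empty sets $Z_i \subseteq Y_i$ none of whose non-empty relatively
  $\tau$-open subsets is in $\calI(\bfH^i)$. In particular, each $Z_i$ is
  infinite, and none of its non-empty relatively $\tau$-open subsets is
  $H^i_k$-independent for any $k$. Fix a sequence $(k_n)_{n \in \N}$ in
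  which every natural number appears infinitely often.

  We will recursively construct finite sets of finite sequences of the form
  \[
    T_0 = \{ (0) \}, \qquad
    T_{n+1} = \{ (n+1) \} \cup \{ t \cat a \mid t \in T_n \text{ and }
      a < \ell_t \},
  \]
  where $\ell_t \ge 2$ and $t \cat a$ is the result of appending $a$ to $t$.
  So each stage splits the current nodes and adds a new root. Along with
  these, we construct points $y_t \in Z_{t(0)}$ and open neighborhoods $U_t
  \subseteq X$ of $y_t$ for $t \in T_n$, natural numbers $m_0 < m_1 <
  \cdots$, and strictly increasing finite sequences $q_n$ of natural
  numbers, each extending the last. For distinct $s, t \in T_n$, we write
  \begin{align*}
    \Delta(s,t) & = \{ m < m_n \mid c_m(y_s) \neq c_m(y_t) \}, \\
    \delta(s,t) & = \max \{ 2^{-\max(e_m(y_s), e_m(y_t))} \mid m \in
      \Delta(s,t) \}.
  \end{align*}
  The requirements are as follows:
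  \begin{enumerate}
    \item[(a)] If $s, t \in T_n$ are distinct, then $\Delta(s,t) \neq
      \emptyset$.
    \item[(b)] If $s, t \in T_n$ are distinct, $a < \ell_s$, and $b <
      \ell_t$, then $\Delta(s,t) \subseteq \Delta(s \cat a, t \cat b)$.
    \item[(c)] If $t \in T_n$, $a < \ell_t$, and $m < m_n$, then $e_m(y_{t
      \cat a}) = e_m(y_t)$ and $w_m(y_{t \cat a}) = w_m(y_t)$.
    \item[(d)] The sets $U_t$, for $t \in T_n$, are pairwise disjoint and of
      $d_X$-diameter at most $2^{-n}$.
    \item[(e)] If $t \in T_n$, then $\bigcup_{a < \ell_t} \overline{U_{t
      \cat a}} \subseteq U_t$ and $\prod_{a < \ell_t} U_{t \cat a} \subseteq
      H^{t(0)}_{k_n}$, where closures are taken in $X$.
    \item[(f)] If $s, t \in T_n$ are distinct, then there are $N$ and $N'$
      between $n$ and the length of $q_n$ such that, for all $(x,y) \in U_s
      \times U_t$,
      \begin{align*}
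        |\{ j < N \mid d_{q_n(j)}(x,y) < 2^{-n} \}|
          & \ge (1 - 2^{-n}) N, \\
        |\{ j < N' \mid d_{q_n(j)}(x,y) > \delta(s,t) \}|
          & \ge (1 - 2^{-n}) N'.
      \end{align*}
  \end{enumerate}

  To begin, let $m_0 = 0$, let $q_0$ be empty, and pick any $y_{(0)} \in
  Z_0$ and any open neighborhood $U_{(0)}$ of it of diameter at most one.

  Suppose that stage $n$ is complete. We treat the nodes $t \in T_n$ one at
  a time. On reaching $t$, let $D_t$ be the finite set consisting of the
  points $y_s$ for all $s \in T_n$, and the points $y_{s \cat a}$ for those
  $s \in T_n$ that have already been treated. Let $V_t$ be the set of $y \in
  Z_{t(0)} \cap U_t$ such that, for all $m < m_n$,
  \begin{itemize}
    \item $e_m(y) = e_m(y_t)$ and $w_m(y) = w_m(y_t)$, and
    \item $c_m(y) \neq c_m(z)$ whenever $z \in D_t$ and $c_m(y_t) \neq
      c_m(z)$.
  \end{itemize}
  Then $V_t$ is a relatively $\tau$-open subset of $Z_{t(0)}$ containing
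  $y_t$, so we can choose a sequence $(y_{t \cat a})_{a < \ell_t} \in
  H^{t(0)}_{k_n}$ of points of $V_t$. This ensures (c).

  Suppose that $s$ is treated before $t$, $m \in \Delta(s,t)$, $a < \ell_s$,
  and $b < \ell_t$. As $y_t \in D_s$, the definition of $V_s$ gives
  $c_m(y_{s \cat a}) \neq c_m(y_t)$. As $y_{s \cat a} \in D_t$, the
  definition of $V_t$ then gives $c_m(y_{s \cat a}) \neq c_m(y_{t \cat b})$.
  So (b) will hold for any choice of $m_{n+1} > m_n$. Together with (a) and
  the injectivity of the sequences in our hypergraphs, this also shows that
  the new points are pairwise distinct. Pick $y_{(n+1)} \in Z_{n+1}$
  different from all of them, and then $m_{n+1} > m_n$ large enough that (a)
  holds at $n+1$.

  If $s, t \in T_{n+1}$ are distinct, then $0 < \delta(s,t) < \rho(y_s,
  y_t)$ by Proposition \ref{kernels:labels}. Hence each of the inequalities
  \[
    d_p(y_s, y_t) < 2^{-(n+1)} \qquad \text{and} \qquad
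    d_p(y_s, y_t) > \delta(s,t)
  \]
  holds for infinitely many $p \in \N$. To obtain $q_{n+1}$ from $q_n$, go
  through all such pairs and both inequalities, each time appending an
  increasing run of new, larger values of $p$ that satisfy the inequality.
  Make each run of length at least $n+1$, and at least $2^{n+1}$ times as
  long as everything preceding it. Only finitely many strict inequalities
  are involved, the pseudometrics are continuous, and the hypergraphs are
  open. So all sufficiently small open neighborhoods $U_t$ of the points
  $y_t$, for $t \in T_{n+1}$, satisfy (e) at $n$ and (d) and (f) at $n+1$.
  This completes the construction.

  Let $B_i$ be the set of $\beta \in \N^\N$ such that $\beta(0) = i$ and
  every non-empty initial segment of $\beta$ is in $\bigcup_{n \in \N} T_n$.
  As $2 \le \ell_t < \infty$ for all $t$, this is a Cantor set. For $\beta
  \in B_i$ and $n \ge i$, let $\beta_n$ be the unique initial segment of
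  $\beta$ in $T_n$. By (d) and (e), the points $y_{\beta_n}$ converge to a
  point $\pi(\beta) \in \widehat{X}$. By (c), the sequences
  $(w_m(y_{\beta_n}))_{m \in \N}$ converge in $\N^\N$. As $P$ is closed, it
  follows that $\pi(\beta) \in X$. Hence $\pi(\beta) \in \overline{Y_i}$,
  and (e) implies that $\pi(\beta) \in U_{\beta_n}$ for all $n \ge i$. By
  (d), the map $\pi$ is continuous and injective, so $C_i = \pi(B_i)$ is a
  Cantor set.

  To verify (1), note that every non-empty relatively open subset of $C_i$
  contains the image of the set of all branches through some node $t \in
  T_n$ with $t(0) = i$ and $k_n = k$. Choosing one branch through each $t
  \cat a$ and applying $\pi$ produces a sequence in $H^i_k$, by (e).

  To verify (2), set $q = \bigcup_{n \in \N} q_n$, and suppose that $\beta,
  \gamma \in \bigcup_{i \in \N} B_i$ are distinct. Fix $n_0$ for which
  $\beta_{n_0}$ and $\gamma_{n_0}$ are defined and distinct, and put $\delta
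  = \delta(\beta_{n_0}, \gamma_{n_0}) > 0$. By (b) and (c), $\delta(\beta_n,
  \gamma_n) \ge \delta$ for all $n \ge n_0$. Applying (f) to $\beta_n$ and
  $\gamma_n$ and letting $n \to \infty$, we see that the set of $j$ with
  $d_{q(j)}(\pi(\beta), \pi(\gamma)) > \delta$ has upper density one, as
  does the set of $j$ with $d_{q(j)}(\pi(\beta), \pi(\gamma)) < \epsilon$,
  for each $\epsilon > 0$.
\end{proof}

\section{Li--Yorke chaos} \label{chaos}

Throughout this section, we apply Theorem \ref{cantor:main} to the
pseudometrics $d_n(x,y) = d_X(f^n(x), f^n(y))$. Let $\mathbf{K}$ be the
constant sequence whose value is the open hypergraph of all pairs of
distinct points of $X$. Then $\calI(\mathbf{K})$ is the family of
$\sigma$-discrete sets. The following result contains Theorem
\ref{intro:discrete}, as well as the version of \cite[Theorem 1]{GGM} for
analytic spaces \cite[Theorem 3.1]{GGM}:

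\begin{theorem} \label{chaos:discrete}
  Suppose that $(X,f)$ is a dynamical system and $X$ is absolutely Souslin.
  Then the three conditions of Theorem \ref{intro:discrete} are equivalent.
\end{theorem}

\begin{proof}
  To see $(1) \implies (3)$, fix a scrambled set $Y$ that is not
  $\sigma$-discrete, and apply Theorem \ref{cantor:main} with $Y_i = Y$ and
  $\bfH^i = \mathbf{K}$ for all $i$. The implication $(3) \implies (2)$ is
  immediate, and $(2) \implies (1)$ holds because discrete subspaces of
  Cantor sets are countable.
\end{proof}

For a non-empty subset $A$ of a metric space, let $N(A, \epsilon)$ be the
supremum of the cardinalities of the finite subsets of $A$ whose distinct
points are more than $\epsilon$ apart. The \emph{upper box dimension} and
\emph{packing dimension} of $A$ are
\begin{align*}
  \dimB(A) & = \limsup_{\epsilon \to 0} \frac{\log N(A, \epsilon)}
    {\log (1 / \epsilon)}, \\
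  \dimP(A) & = \inf \Bigl\{ \sup_{j \in \N} \dimB(A_j) \Bigm| A \subseteq
    \bigcup_{j \in \N} A_j \Bigr\},
\end{align*}
and both are zero for the empty set (see, for example, \cite[Chapter
5]{Mattila}). The packing dimension of a countable union is the supremum of
the packing dimensions of its terms.

Given $r > 0$ and $k \in \N$, let $G^r_k$ be the open hypergraph of all
sequences $(x_a)_{a < \ell}$ such that $\ell \ge k+2$ and $d_X(x_a, x_b) >
\ell^{-1/r}$ for all $a < b < \ell$. Set $\mathbf{G}^r = (G^r_k)_{k \in
\N}$. The following is a reformulation of the usual Baire category criterion
for packing dimension:

\begin{proposition} \label{chaos:packing}
  Suppose that $X$ is a separable metric space and $r > 0$.
  \begin{enumerate}
    \item If $A \in \calI(\mathbf{G}^r)$, then $\dimP(A) \le r$.
    \item If $C \subseteq X$ is a Cantor set none of whose non-empty
      relatively open subsets is $G^r_k$-independent for any $k$, then
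      $\dimP(C) \ge r$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  If $B$ is $G^r_k$-independent, then $N(B, \epsilon) < \max(k+2, \lceil
  \epsilon^{-r} \rceil)$ for all $\epsilon > 0$, so $\dimB(B) \le r$. By
  separability, every locally $G^r_k$-independent set is a countable union
  of $G^r_k$-independent sets, and (1) follows.

  For (2), suppose that $C \subseteq \bigcup_{j \in \N} A_j$. By the Baire
  category theorem, the closure of some $A_j$ contains a non-empty
  relatively open subset of $C$. As the hypergraphs are open, $A_j$ is not
  $G^r_k$-independent for any $k$. So $N(A_j, \ell^{-1/r}) \ge \ell$ for
  infinitely many $\ell$, and therefore $\dimB(A_j) \ge r$.
\end{proof}

Theorem \ref{intro:dimension} is a special case of the following:

\begin{theorem} \label{chaos:dimension}
  Suppose that $(X,f)$ is a dynamical system, $X$ is analytic, and $Y
  \subseteq X$ is an uncountable scrambled set. Then the conclusion of
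  Theorem \ref{intro:dimension} holds.
\end{theorem}

\begin{proof}
  Fix a countable base $\calU$ for $X$. Let $(Y_i, \bfH^i)_{i \in \N}$ list,
  possibly with repetitions, the pairs $(Y \cap V, \mathbf{K})$ for which $V
  \in \calU$ and $Y \cap V$ is uncountable, together with the pairs $(Y \cap
  V, \mathbf{G}^r)$ for which $V \in \calU$, $r$ is rational, and $0 < r <
  \dimP(Y \cap V)$. There is at least one pair of the first kind. By
  separability and Proposition \ref{chaos:packing}, $Y_i \notin
  \calI(\bfH^i)$ for all $i$. Let $M$ be the union of the Cantor sets $C_i$
  given by Theorem \ref{cantor:main}.

  Every open set $U$ is the union of the countably many $V \in \calU$ with
  $\overline{V} \subseteq U$. If $Y \cap U$ is uncountable, then so is $Y
  \cap V$ for some such $V$, and the corresponding set $C_i$ lies in $M \cap
  U$. If $r$ is rational and $0 < r < \dimP(Y \cap U)$, then $r < \dimP(Y
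  \cap V)$ for some such $V$. The set $C_i$ corresponding to $(Y \cap V,
  \mathbf{G}^r)$ then lies in $M \cap U$, and $\dimP(C_i) \ge r$ by
  Proposition \ref{chaos:packing}.
\end{proof}

\section{Counterexamples} \label{examples}

By Theorem \ref{intro:discrete}, the scrambled set in Theorem
\ref{intro:akin} must be $\sigma$-discrete. We build it from the eventually
zero sequences in $\kappa^\N$.

\begin{proof}[Proof of Theorem \ref{intro:akin}]
  Give $K = \kappa^\N$ the complete metric $d_K(x,y) = 2^{-j}$, where $j$ is
  the first coordinate at which $x$ and $y$ differ. Give the set of finite
  sequences from $\kappa$ the metric with $u(s,t) = 2^{-\min(|s|, |t|)}$ for
  $s \neq t$. For $n \in \Z$ and $x \in K$, let $h_n(x)$ be the result of
  deleting all trailing zeros from the initial segment of $x$ of length
  $|n|$, and set
  \[
    \rho_n(x,y) = \max \bigl( 2^{-|n|} d_K(x,y), u(h_n(x), h_n(y)) \bigr).
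  \]
  This is a metric bounded by one, and is uniformly equivalent to $d_K$
  because $h_n(x)$ depends only on the first $|n|$ coordinates of $x$.

  Let $Q \subseteq K$ be the set of eventually zero sequences. If $x, y \in
  Q$ are distinct, then $h_n(x)$ and $h_n(y)$ are eventually constant and
  distinct as $n \to +\infty$, so $\rho_n(x,y)$ has a positive limit. If $x,
  y \notin Q$, then the lengths of $h_n(x)$ and $h_n(y)$ tend to infinity,
  so $\rho_n(x,y) \to 0$.

  For $n \in \Z$, set $r_n = 2^{-j}$, where $j$ is the distance from $n$ to
  the nearest perfect square. Then $1/2 \le r_{n+1} / r_n \le 2$,
  $\liminf_{n \to +\infty} r_n = 0$, and $\limsup_{n \to +\infty} r_n = 1$.
  Define a metric on $X = (\Z \times K) \cup \{ * \}$ by
  \begin{align*}
    d_X((n,x), (n,y)) & = r_n \rho_n(x,y), \\
    d_X((m,x), (n,y)) & = r_m + r_n \quad \text{if } m \neq n, \\
    d_X((n,x), *) & = r_n.
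  \end{align*}
  Each level $\{n\} \times K$ is a complete clopen copy of $K$, and $*$ is
  not isolated, so $X$ is perfect and has density $\kappa$. A Cauchy
  sequence whose terms lie in pairwise distinct levels converges to $*$. It
  follows that every Cauchy sequence has a convergent subsequence, so $X$ is
  complete.

  Put $f(n,x) = (n+1,x)$ and $f(*) = *$. This is a homeomorphism, as the
  bounds on $r_{n+1} / r_n$ give the continuity of $f$ and $f^{-1}$ at $*$.
  The set $\Z \times Q$ has $\kappa$ points in every non-empty open set. Two
  of its points in the same level form a scrambled pair because $\rho_n(x,y)$
  has a positive limit. Two of its points in distinct levels $m$ and $n$ do
  so because
  \[
    r_{m+j} \le r_{m+j} + r_{n+j} \le (1 + 2^{|m-n|}) r_{m+j}
  \]
  for all $j \in \N$.

  Finally, suppose that $C \subseteq X$ is compact and scrambled. For each
  $n \in \Z$, the set $\{ x \in K \mid (n,x) \in C \}$ is compact, so it is
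  contained in a product of finite sets, and therefore has only countably
  many points in $Q$. It has at most one point outside of $Q$, since $C$ is
  scrambled. Hence $C$ is countable.
\end{proof}

For Theorem \ref{intro:distributional}, we follow the strategy of
\cite{Miller}. We start from an $F_\sigma$ graph with an uncountable clique
but no perfect clique (see \cite{Shelah} and \cite{KV}), and code it into a
subshift using long periodic blocks, whose periods record the closed piece
of the graph to which an edge belongs. The additional idea needed for pairs
is that, on a block devoted to one edge, all other points imitate each of
its endpoints half of the time.

\begin{proof}[Proof of Theorem \ref{intro:distributional}]
  Let $S$ be the shift on $2^\N$, and let $d(x,y) = 2^{-j}$, where $j$ is
  the first coordinate at which $x$ and $y$ differ. Fix a homeomorphism $x
  \mapsto (g_m(x))_{m \in \N}$ of $2^\N$ onto $(2^\N)^\N$. Call distinct
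  points $x, y \in 2^\N$ \emph{adjacent} if $y = g_m(x)$ or $x = g_m(y)$ for
  some $m \ge 1$. Recursively choose $x_\alpha \in 2^\N$, for $\alpha <
  \omega_1$, such that
  \[
    \{ x_\beta \mid \beta < \alpha \} \subseteq \{ g_m(x_\alpha) \mid m \ge
    1 \},
  \]
  using the freedom in $g_0(x_\alpha)$ to make $x_\alpha$ different from its
  predecessors. These points are pairwise adjacent.

  Let $(m_k, s_k, t_k)_{k \in \N}$ list, without repetitions, the triples
  $(m,s,t)$ such that $m \ge 1$, $s$ and $t$ are distinct binary words of
  the same length, and $g_m$ sends some extension of $s$ to an extension of
  $t$. As $g_m$ has closed graph, the following holds for all $m \ge 1$ and
  distinct $x, y \in 2^\N$:
  \begin{itemize}
    \item[($\dagger$)] $y = g_m(x)$ if and only if there are infinitely many
      $k$ such that $m_k = m$, $x$ extends $s_k$, and $y$ extends $t_k$.
  \end{itemize}

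  Set $\ell_k = (k+1) m_k$, and consider the words $u_k = 0^{\ell_k}$ and
  $v_k = (1 0^{m_k - 1})^{k+1}$ of length $\ell_k$. For $x \in 2^\N$, define
  \[
    W_k(x) =
    \begin{cases}
      v_k v_k & \text{if $x$ extends $s_k$,} \\
      u_k u_k & \text{if $x$ extends $t_k$,} \\
      v_k u_k & \text{otherwise,}
    \end{cases}
  \]
  and let
  \[
    \pi(x) = W_0(x)^{a_0} \, 0^{b_0} \, W_1(x)^{a_1} \, 0^{b_1} \cdots.
  \]
  We refer to the intervals occupied by $W_k(x)^{a_k}$ and $0^{b_k}$ as the
  $k$th \emph{block} and \emph{gap}, and to those occupied by the individual
  copies of $W_k(x)$ as \emph{cells}. They do not depend on $x$. We choose
  the positive integers $a_k$ and $b_k$ so that the $k$th block and the
  $k$th gap are each at least $k$ times as long as everything before them,
  and $b_k \ge k \ell_{k+1}$. The map $\pi$ is continuous. Let $X$ be the
  closure of $\bigcup_{j \in \N} S^j(\pi(2^\N))$.

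  \begin{lemma} \label{examples:reduction}
    Suppose that $x, y \in 2^\N$ are distinct. Then $(\pi(x), \pi(y))$ is
    distributionally scrambled if and only if $x$ and $y$ are adjacent.
  \end{lemma}

  \begin{proof}
    For $L \ge 1$, let $D_L$ be the set of $j \in \N$ such that $\pi(x)$ and
    $\pi(y)$ agree on $[j, j+L)$, or equivalently, $d(S^j(\pi(x)),
    S^j(\pi(y))) \le 2^{-L}$. It contains all but at most the last $L$
    elements of each gap, and therefore has upper density one. So the pair
    is distributionally scrambled if and only if some $D_L$ has lower
    density zero.

    If $y = g_m(x)$ for some $m \ge 1$, then ($\dagger$) yields infinitely
    many blocks on which $\pi(y)$ vanishes and $\pi(x)$ has a one at every
    $m$th coordinate. At most $m$ elements of each such block are in $D_m$,
    so $D_m$ has lower density zero. The case that $x = g_m(y)$ is
    symmetric.

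    Suppose now that $x$ and $y$ are not adjacent, and fix $L \ge 1$. We
    claim that if $k$ is sufficiently large, then $D_L$ contains at least a
    quarter of each cell of the $k$th block. If $m_k \ge 2L$, then divide
    the cell into intervals of length $m_k$. Both sequences vanish at all
    but the first coordinate of each of these, so each has at least $m_k - L
    \ge m_k / 2$ elements in $D_L$. If $m_k < 2L$ and $k$ is sufficiently
    large, then ($\dagger$) rules out the possibility that one of $x$ and
    $y$ extends $s_k$ while the other extends $t_k$. So $W_k(x)$ and
    $W_k(y)$ have the same first half or the same second half, and at least
    $\ell_k - L \ge \ell_k / 2$ of the $2 \ell_k$ elements of the cell are
    in $D_L$. This proves the claim.

    Thus $D_L$ contains at least a quarter of all but finitely many cells
    and gaps. Every interval $[0,N)$ is a union of whole cells and gaps and
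    at most one partial cell or gap. At most $L$ elements of a partial gap
    lie outside of $D_L$, and a partial cell has length $o(N)$ because $b_k
    \ge k \ell_{k+1}$. So $D_L$ has lower density at least $1/4$.
  \end{proof}

  \begin{lemma} \label{examples:countable}
    The set $X \setminus \bigcup_{j \in \N} S^j(\pi(2^\N))$ is countable.
  \end{lemma}

  \begin{proof}
    The sets $S^j(\pi(2^\N))$ are compact, so every point $z$ of the set in
    question is a limit of points $S^{j_n}(\pi(z_n))$ with $j_n \to \infty$.
    Call a word \emph{regular} if it occurs in $(1 0^{m-1})^\infty$ for some
    $m \ge 1$. The gaps and the halves of the cells partition $\N$ into
    intervals whose lengths tend to infinity, on each of which every
    $\pi(x)$ is regular. After passing to a subsequence, the distance from
    $j_n$ to the start of the next interval is constant or tends to
    infinity. In both cases, $z$ has a tail all of whose initial segments
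    are regular. Such a tail is periodic or has at most one non-zero entry.
    So $z$ is eventually periodic.
  \end{proof}

  By Lemma \ref{examples:reduction}, the points $\pi(x_\alpha)$ are pairwise
  distinct and form a distributionally scrambled set. Suppose that there is
  also a distributionally scrambled Cantor set $C \subseteq X$. By Lemma
  \ref{examples:countable}, there exists $j \in \N$ for which the map $h =
  S^j \circ \pi$ sends $h^{-1}(C)$ onto an uncountable set. Remove from
  $h^{-1}(C)$ all relatively open sets with countable image. What remains is
  a non-empty compact set $K$, all of whose non-empty relatively open
  subsets have uncountable image.

  Shifting does not change upper densities, so Lemma
  \ref{examples:reduction} implies that $K \times K$ is covered by the set
  $\{ (x,y) \mid h(x) = h(y) \}$, the graphs of the functions $g_m$, and the
  inverses of these graphs. All of these sets are closed, so the Baire
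  category theorem yields non-empty relatively open sets $U, V \subseteq K$
  whose product lies in one of them. But then $h(U)$ or $h(V)$ is a
  singleton, a contradiction.
\end{proof}

\section{Further generalizations} \label{generalizations}

Theorem \ref{cantor:main} makes no reference to iteration, so the results of
\S\ref{chaos} hold, with the same proofs, when the iterates of $f$ are
replaced with any sequence of continuous maps from $X$ to metric spaces. One
can also take $d_n(x,y) = \frac{1}{n+1} \sum_{j \le n} d_X(f^j(x), f^j(y))$,
in which case the $\bfd$-scrambled sets are the \emph{mean Li--Yorke
scrambled} sets. So a complete system has a mean Li--Yorke scrambled Cantor
set exactly when it has a mean Li--Yorke scrambled set that is not
$\sigma$-discrete, and in the Polish case one can again pass to a Mycielski
set without losing packing dimension.

Theorem \ref{intro:dimension} also holds when $f$ is merely Borel. To see
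this, fix a finer Polish topology making every $f^n$ continuous as a map
into the original space (see, for example, \cite[\S13]{Kechris}), and use it
when invoking Theorem \ref{cantor:main} in the proof of Theorem
\ref{chaos:dimension}. The hypergraphs remain open. The ideals are
unchanged, since in separable spaces they are generated by the independent
sets. And the two topologies agree on each of the resulting Cantor sets, by
compactness.

Countably many $G_\delta$ conditions can be carried from $Y$ to $\bigcup_{i
\in \N} C_i$ in Theorem \ref{cantor:main}. Suppose that, for each $j \in
\N$, the set $R_j \subseteq X^{p_j}$ is the intersection of a decreasing
sequence $(R_{j,n})_{n \in \N}$ of open sets, and contains all injective
$p_j$-tuples from $Y$. At stage $n$, take the neighborhoods small enough
that $\prod_{a < p_j} U_{t_a} \subseteq R_{j,n}$ for all $j \le n$ and all
injective tuples $(t_a)_{a < p_j}$ from $T_n$. Then $R_j$ contains all
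injective $p_j$-tuples from $\bigcup_{i \in \N} C_i$. This applies, for
instance, to the simultaneous proximality or recurrence of finite tuples.

In \cite{GGM}, the dynamical theorem is deduced from a perfect set theorem
for co-analytic equivalence relations. The corresponding statement with
$\sigma$-discreteness in place of countability is false, even for $G_\delta$
equivalence relations, as can be seen from an example of Stone
\cite{Stone63}. Give $\omega_1$ the discrete topology, let $X$ be the
completely metrizable space of strictly increasing sequences in
$\omega_1^\N$, and let $E$ be the relation of having the same supremum. It
is $G_\delta$, since $\sup x \le \sup y$ if and only if $\forall m \exists n
\ x(m) \le y(n)$. For each limit ordinal $\alpha < \omega_1$, choose
$x_\alpha \in X$ with supremum $\alpha$. If the set of these pairwise
inequivalent points were $\sigma$-discrete, then there would be $n \in \N$
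and a stationary set of $\alpha$ on which $\alpha \mapsto x_\alpha
\upharpoonright n$ is injective, whereas $n$ applications of Fodor's lemma
make this map constant on a stationary subset. On the other hand, the
sequences in any Cantor subset of $X$ use only countably many ordinals, so
such a set meets only countably many $E$-classes.

\end{document}
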